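\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fib}[1]{{\det}^{-1}(#1)}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Singular Hitchin fibers over the twice punctured elliptic curve]{Singular Hitchin fibers over the twice punctured elliptic curve: a direct proof}
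\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fassarella and Loray classified the singular Hitchin fibers for rank two parabolic Higgs bundles on an elliptic curve with two punctures, by transporting them from the five punctured sphere. We give a short proof that stays on the elliptic curve and needs no equations for the Hitchin map. Independently, we deduce the surjectivity of their modular map from a Riemann--Roch count, and we recover its branch locus and the singular locus of the moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix two distinct points $t_1,t_2$ on a complex elliptic curve $C$ and put $D=t_1+t_2$. We consider the moduli space $\cH(C)$ of semistable $\mathrm{SL}_2$ parabolic Higgs bundles $(E,\bp,\theta)$ on $(C,D)$, with nilpotent residues and weights $(\frac12,\frac12)$; the definitions are recalled in Section~\ref{s:basic}. Our subject is the singular fibers of the Hitchin map
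\[
\det:\cH(C)\to\Gamma(\omega_C^{\otimes2}(D))\simeq\C^2 .
\]

The pencil $|D|$ gives a double cover $\pi:C\to\P^1$, ramified at points $w_0,w_1,w_\lambda,w_\infty$ over $0,1,\lambda,\infty$, with $D=\pi^*t$. Pullback followed by elementary transformations defines a modular map $\Phi$ to $\cH(C)$ from the analogous space $\cH(\P^1)$ with parabolic points $0,1,\lambda,\infty,t$. This construction was studied for representations in \cite{DL}, for parabolic bundles in \cite{FV}, for connections in \cite{LR}, and on smooth Hitchin fibers in \cite{FL1}. The singular Hitchin fibers of $\cH(\P^1)$ were determined in \cite{FL2}.

Building on these works, Fassarella and Loray obtained the following result. It is \cite[Theorem 1.1]{FL}, together with the finer descriptions announced after it.

\begin{thm}\label{t:main}
Every singular fiber $\fib r$, with spectral curve $Y_r$, is of one of the following three types, and each type occurs.
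\begin{enumerate}
\item \emph{(Irreducible fibers)} $Y_r$ is irreducible with one node, which lies over some $w_\rho$. The fiber is the compactified Prym variety $\overline{\rm Prym}(Y_r/C)$, and it is irreducible. It is obtained from a $\P^1$-bundle over an elliptic curve by gluing two sections along a translation (Theorem~\ref{t:nodal}).
\item \emph{(Fibers with two components)} $Y_r$ is the union of two copies of $C$ meeting at two points. The fiber has two irreducible components, and they are isomorphic. Each is the quotient of a $\P^1$-bundle over an elliptic curve by a fiberwise involution with two fixed points on each fiber (Theorem~\ref{t:red}).
\item \emph{(Nilpotent cone)} $r=0$ and $Y_r$ is irreducible and non-reduced. The fiber has nine irreducible components. One is the locus $\theta=0$, isomorphic to $\P^1\times\P^1$. Each of the others contains a $\C^*$-fixed point with $\theta\ne0$ whose underlying parabolic bundle is unstable (Theorem~\ref{t:nil}).
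\end{enumerate}
\end{thm}

The proof in \cite{FL} pushes forward the fibers found in \cite{FL2} by $\Phi$, and must then show that nothing has been missed. For the nilpotent cone this takes a case analysis of parabolic bundles, explicit Hitchin Hamiltonians and the factorization of their resultant. For the nodal fibers it takes the irreducibility results of Gothen and Oliveira \cite{GO}.

We parametrize each fiber directly, without $\Phi$. The point is that a line subbundle $L\subset E$, containing the parabolic directions exactly over $A\le D$, has stability index $1-\deg L^2(A)$, while a nilpotent Higgs field with kernel $L$ is a nonzero section of the same line bundle $L^2(A)$. Stability thus forces $L^2(A)\simeq\cO_C$. This equation has eight solutions, and each contributes an affine plane. The two other cases reduce to computations with $2\times2$ matrices. Besides the construction of the moduli space, we quote three results, all of which are also used in \cite{FL}: the spectral correspondence, the connectedness of the Prym variety of a ramified double cover of smooth curves, and the description of the locus $\theta=0$.

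The remaining results of \cite[Section 1]{FL} also have short proofs. For $L\in\Pic^0(C)$ and $\alpha\in\Gamma(\omega_C)$, put
\[
V_{L,\alpha}=\bigl(L\oplus L^{-1},\ p_1=L_{t_1},\ p_2=L^{-1}_{t_2},\ \diag(\alpha,-\alpha)\bigr),
\]
and let $\Sigma\subset\cH(C)$ be the set of these points.

\begin{thm}\label{t:phi}
The modular map $\Phi:\cH(\P^1)\to\cH(C)$ is a morphism onto $\cH(C)$. It has degree two and its branch locus is $\Sigma$: points of $\Sigma$ have one preimage, and all other points have two.
\end{thm}

In \cite{FL} surjectivity is checked one Hitchin fiber at a time. Here it comes from one Euler characteristic being equal to $1$ (Proposition~\ref{p:sym}).

\begin{cor}\label{c:sing}
We have ${\rm Sing}\,\cH(C)=\Sigma$, an irreducible subvariety of codimension two. For $\alpha\neq0$, the point $V_{L,\alpha}$ is singular on its Hitchin fiber, whose spectral curve is reducible.
\end{cor}

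The tools we use are known. Sorting nilpotent Higgs fields by their kernel is classical, see \cite{La,Ha}. Our treatment of the nodal fiber adapts the Hecke curves of Hitchin \cite[Section 3.6]{Hi}; see also \cite{GO,Ho}. Eigenline bundles are used for reducible spectral curves in \cite[Section 7]{GO}. The distinction according to the poles of $\theta$, and the involution exchanging the two components, already appear in \cite{FL}. Lemma~\ref{l:descent} is an instance of the correspondence between parabolic and equivariant bundles \cite{Bi}, applied as in the hyperelliptic descent of \cite{DL,HL}. The idea of producing an isomorphism from a positive Euler characteristic is borrowed from Katz's rigidity criterion \cite{Ka}.

Section~\ref{s:basic} fixes the notation. Theorem~\ref{t:main} is proved in Sections~\ref{s:nil} and~\ref{s:fibers}. Section~\ref{s:phi}, which depends only on Section~\ref{s:basic}, proves Theorem~\ref{t:phi}, and Section~\ref{s:sing} proves the corollary.

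\section{Basic definitions}\label{s:basic}

We write $C$ as $y^2=x(x-1)(x-\lambda)$ with $\pi=x$. Let $\sigma$ be the involution of $\pi$ and let $R=w_0+w_1+w_\lambda+w_\infty$. Then $D\sim2w_\infty$ and $R\sim4w_\infty$. Moduli spaces and their fibers carry the reduced structure, and $\P(\cdot)$ denotes the space of lines.

\subsection{Higgs bundles}
Let $T$ be a reduced effective divisor on a smooth projective curve $X$. A \emph{Higgs bundle} $V=(E,\bp,\theta)$ on $(X,T)$ consists of a rank two bundle $E$ with trivial determinant, a line $p_i$ in the fiber of $E$ over each point of $T$, and a traceless map $\theta:E\to E\otimes\omega_X(T)$ whose residue at that point kills $p_i$. The residue then has image in $p_i$.

For a line subbundle $L\subset E$, let $A_L\le T$ be the sum of the points at which $L$ contains the parabolic direction. With all weights equal to $\frac12$, the stability index of $L$ is
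\begin{equation}\label{e:stab}
\Stab(L)=-2\deg L-\tfrac12\deg A_L+\tfrac12\deg(T-A_L)=\tfrac12\deg T-\deg L^2(A_L).
\end{equation}
One calls $V$ \emph{semistable} (resp.\ \emph{stable}) if $\Stab(L)\ge0$ (resp.\ $>0$) for every $\theta$-invariant $L$. Taking $\theta=0$ gives the notions for the parabolic bundle $(E,\bp)$. As usual, a nonzero morphism between stable Higgs bundles is an isomorphism, and their automorphisms are scalars.

The moduli space of $S$-equivalence classes of semistable Higgs bundles is a good quotient of a parameter space carrying a family \cite{Yo93}, and every family of semistable Higgs bundles induces a morphism to it. We write $\cH(C)$ for $(C,D)$ and $\cH(\P^1)$ for $(\P^1,0+1+\lambda+\infty+t)$. In the second case \eqref{e:stab} never vanishes, so semistable implies stable. The locus $\mathcal B\subset\cH(C)$ where $\theta=0$ is the moduli space of semistable parabolic bundles, and $\mathcal B\simeq\P^1\times\P^1$ by \cite[Theorem A]{FV}. To count components we only need that it is an irreducible surface.

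\subsection{Strictly semistable Higgs bundles}\label{s:strict}
On $(C,D)$, formula \eqref{e:stab} gives
\begin{equation}\label{e:sign}
\begin{aligned}
\Stab(L)=0&\iff \deg L=0\text{ and }\deg A_L=1,\\
\Stab(L)<0&\iff \deg L>0,\ \text{ or }\ \deg L=0\text{ and }A_L=D.
\end{aligned}
\end{equation}
For distinct line subbundles $L,M$, the map $L\otimes M\to\det E$ is nonzero. Hence
\begin{equation}\label{e:two}
\deg L+\deg M\le0,\quad\text{with equality only if }E=L\oplus M.
\end{equation}

On an invariant line subbundle $L$, the field $\theta$ acts by a $1$-form $\alpha$, which is holomorphic because the residues of $\theta$ are nilpotent. If $\Stab(L)=0$, the graded object that defines the $S$-equivalence class of $V$ is $V_{L,\alpha}$ when $A_L=t_1$, and $V_{L^{-1},-\alpha}$ when $A_L=t_2$. So $\Sigma$ is the complement of the stable locus. By \eqref{e:two}, $L$ is the only degree zero subbundle of $V_{L,\alpha}$ through $p_1$. Thus $(L,\alpha)\mapsto V_{L,\alpha}$ is injective, and $\Sigma$ is an irreducible surface.

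\subsection{Elementary transformation}\label{s:elem}
Given $V$ on $(C,D)$, let $E'\subset E$ be the sheaf of sections whose value at $t_i$ lies in $p_i$ for $i=1,2$, and let $p_i'=\ker(E'_{t_i}\to E_{t_i})$. Take a coordinate $u$ centered at $t_i$ and a frame $(e_1,e_2)$ of $E$ with $e_1(t_i)\in p_i$. Then $(ue_2,e_1)$ is a frame of $E'$ whose first vector spans $p_i'$. In these two frames $\theta$ reads
\begin{equation}\label{e:elem}
\begin{pmatrix}a&b/u\\ c&-a\end{pmatrix}du
\qquad\text{and}\qquad
\begin{pmatrix}-a&c/u\\ b&a\end{pmatrix}du,
\end{equation}
with $a,b,c$ holomorphic. So $\epsilon(V)=(E',\bp',\theta)\otimes\cO_C(w_\infty)$ is a Higgs bundle, and $\epsilon^2(V)\simeq V$.

A subbundle $L$ becomes $L'=L(A_L-D+w_\infty)$, with $A_{L'}=D-A_L$. Hence $L^2(A_L)$ and $\Stab(L)$ are unchanged. Therefore $\epsilon$ is an involution of $\cH(C)$ that preserves $\det$ and $\Sigma$ and commutes with the action of $\C^*$ on Higgs fields. It also preserves the semistability of $(E,\bp)$.

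\section{Nilpotent cone}\label{s:nil}

In this section and the next we trivialize $\omega_C$ by $dx/y$. Thus $\theta:E\to E(D)$ and $\det\theta\in\Gamma(\cO_C(D))$.

\begin{thm}\label{t:nil}
The fiber $\fib0$ is the disjoint union of $\mathcal B$ and of the images of eight injective morphisms $\C^2\to\cH(C)$. Hence it has nine irreducible components. In each of the eight planes, the origin is the only $\C^*$-fixed point and the only point whose underlying parabolic bundle is unstable.
\end{thm}

\begin{proof}
The strictly semistable points of $\fib0$ are the $V_{L,0}$, which lie in $\mathcal B$. So let $V$ be stable, with $\theta\ne0$ and $\theta^2=0$, and put $L=\ker\theta$. This is the only invariant line subbundle, and $\theta$ factors as
\[
E\longrightarrow E/L\simeq L^{-1}\stackrel{s}{\longrightarrow}L(D)\longrightarrow E(D).
\]
The residue condition says that $s$ vanishes on $D-A_L$. So $s$ is a nonzero section of $L^2(A_L)$. Stability says that $\deg L^2(A_L)\le0$. Therefore
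\[
L^2(A_L)\simeq\cO_C .
\]
By parity, $A_L=0$ or $A_L=D$, and in each case there are four choices for $L$. This divides $\fib0\setminus\mathcal B$ into eight disjoint sets. Since $\epsilon$ exchanges those with $A_L=0$ and those with $A_L=D$, it suffices to describe the latter.

Fix $L$ with $L^2(D)\simeq\cO_C$. Now $s$ is an isomorphism, so $V$ gives an extension
\[
0\longrightarrow L\longrightarrow E\stackrel{\theta}{\longrightarrow}L(D)\longrightarrow0,\qquad p_i=L_{t_i}.
\]
Conversely, any such extension defines a Higgs bundle, which is stable because $\Stab(L)=1$. An isomorphism between two of these Higgs bundles acts on $L$ by a scalar, and on $L(D)$ by the same scalar since it commutes with $\theta$. Up to that scalar it is an equivalence of extensions. The universal extension therefore maps
\[
{\rm Ext}^1(L(D),L)=H^1(C,\cO_C(-D))\simeq\C^2
\]
bijectively onto our set. Thus $\fib0$ is a disjoint union of nine irreducible constructible sets of dimension two, and their closures are its irreducible components.

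Rescaling $\theta$ rescales the extension class, so only the split extension is fixed by $\C^*$. Its parabolic bundle is destabilized by $L(D)$, which has degree one. Conversely, suppose $\Stab(M)<0$ for some $M\subset E$. Then $M\ne L$, so $M\to L(D)$ is nonzero. It vanishes on $A_M$, whence $\deg M+\deg A_M\le1$. By \eqref{e:sign} we get $\deg M=1$, and $M$ splits the extension.
\end{proof}

For a nonsplit extension, $(E,\bp,c\,\theta)$ is thus semistable for all $c\in\C$, including $c=0$. So each of the eight components meets $\mathcal B$, and $\fib0$ is singular.

\section{Hitchin fibers}\label{s:fibers}

\subsection{Spectral curves}
Let $N$ be a line bundle on $C$. The spectral curve $q:Y\to C$ of a section $r$ of $N^2$ is the curve $z^2+r=0$ in the total space of $N$. We use two classical facts.
\begin{itemize}
\item (\cite[Proposition 3.6]{BNR}) If $Y$ is integral, then $M\mapsto(q_*M,z)$ identifies rank one torsion free sheaves on $Y$ with rank two pairs $(E,\theta:E\to E\otimes N)$ of trace $0$ and determinant $r$. The construction and its inverse work in families.
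\item (\cite[p.~329]{Mu}) If $Y$ is smooth and $q$ is ramified, the kernel of $\Nm:\Pic^0(Y)\to\Pic^0(C)$ is connected. Since $\det q_*M=\Nm(M)\otimes N^{-1}$, the line bundles $M$ with given $\det q_*M$ then form a translate of an abelian variety of dimension $g(Y)-1$.
\end{itemize}

For $r\in\Gamma(\cO_C(D))$, let $q_r:Y_r\to C$ be the spectral curve with $N=\cO_C(D)$. The curve $Y_0$ is the doubled zero section. If $r\neq0$, its divisor as a section of $N^2$ is $D+\pi^*\rho$ for some $\rho\in\P^1$. There are three cases, all of which occur.
\begin{itemize}
\item If $\rho\notin\{0,1,\lambda,\infty,t\}$, the divisor is reduced and $Y_r$ is smooth.
\item If $\rho\in\{0,1,\lambda,\infty\}$, it is $D+2w_\rho$, and $Y_r$ is integral with one node, over $w_\rho$.
\item If $\rho=t$, then $r=-\alpha^2$ with $\alpha\in\C^*$, and $Y_r$ is the union of the sections $z=\pm\alpha$, which meet over $t_1$ and $t_2$.
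\end{itemize}

In the first two cases the function $r$ has simple poles at $t_1$ and $t_2$. Any traceless $\theta:E\to E(D)$ with determinant $r$ then has nonzero nilpotent residues, whose kernels determine $\bp$. It has no invariant line subbundle, because $-r$ is not a square. So the parabolic structure and stability can be forgotten, and
\[
\fib r\simeq\overline{\rm Prym}(Y_r/C):=\{M\text{ torsion free of rank one on }Y_r:\ \det (q_r)_*M\simeq\cO_C\}.
\]
In particular the fiber is smooth when $Y_r$ is smooth. Two cases remain.

\subsection{Nodal irreducible spectral curves}
Assume that $r$ has a double zero at $w=w_\rho$. As a section of $\cO_C(D-w)^2$ it has divisor $D$, so it defines a smooth spectral curve $q:\tilde Y\to C$ of genus two, the normalization of $Y_r$. Line bundles on $\tilde Y$ correspond to pairs $(E,\theta:E\to E(D))$ of trace $0$ and determinant $r$ such that $\theta(w)=0$.

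Write $q^{-1}(w)=\{w^+,w^-\}$ and consider the curve of genus one
\[
P=\{M\in\Pic(\tilde Y):\ \det q_*M\simeq\cO_C(w)\}.
\]
Using a Poincar\'e bundle, let $\bF\to P$ be the $\P^1$-bundle of pairs $(M,\ell)$, where $\ell$ is a line in $(q_*M)_w=M_{w^+}\oplus M_{w^-}$. It has two disjoint sections $s_\pm(M)=(M,M_{w^\mp})$.

\begin{thm}\label{t:nodal}
There is a surjective morphism $\nu:\bF\to\fib r$ whose only identifications are
\[
\nu\bigl(s_-(M)\bigr)=\nu\bigl(s_+(M(w^+-w^-))\bigr),\qquad M\in P.
\]
In particular $\fib r$ is irreducible and singular, with normalization $\bF$.
\end{thm}

\begin{proof}
Given $(M,\ell)$, let $E\subset q_*M$ be the sheaf of sections whose value at $w$ lies in $\ell$. It has trivial determinant. The field $\theta$ of $q_*M$ vanishes at $w$, so it maps $E$ to $E(D)$. Put $\nu(M,\ell)=(E,\theta)$. These pairs form a family over $\bF$, so $\nu$ is a morphism.

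Let $(E,\theta)$ be any point of $\fib r$. Its preimages are given by the bundles $\hat E\supset E$, with $\hat E/E$ of length one and supported at $w$, on which $\theta$ is holomorphic and zero at $w$. A bundle $\hat E\supset E$ with such a quotient corresponds to a line $m\subset E_w$. Namely, if $u$ is a coordinate centered at $w$ and $(e_1,e_2)$ is a frame of $E$ with $e_1(w)\in m$, then $(e_1/u,e_2)$ is a frame of $\hat E$. In these two frames $\theta$ reads
\[
\begin{pmatrix}a&b\\ c&-a\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a&ub\\ c/u&-a\end{pmatrix}.
\]
So we must find the lines $m$ for which $u\mid a$ and $u^2\mid c$. Recall that $a^2+bc=-r$ vanishes to order exactly two.

If $\theta(w)\ne0$, it is nilpotent, and the only candidate is $m=\ker\theta(w)$. For this line $u\mid a$ and $b(w)\ne0$, so $u^2\mid c$. There is exactly one preimage.

If $\theta(w)=0$, the condition says that $m$ is an eigenline of $(\theta/u)(w)$. This matrix is traceless and invertible, so there are exactly two solutions. In this case $E=q_*M'$ for a line bundle $M'$ on $\tilde Y$, and the two solutions are $\hat E=q_*(M'(w^\pm))$. The preimages are therefore $s_-(M'(w^-))$ and $s_+(M'(w^+))$, as claimed.

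Since $\bF$ is a smooth irreducible projective surface and $\nu$ is finite and generically injective, $\nu$ is the normalization. It is not injective, so $\fib r$ is singular.
\end{proof}

\begin{remark}
This is the ruled surface, and the translation, of \cite[Theorem 6.7]{FL}. Indeed, $\tilde Y$ has function field $\C(x,y,z)$ with $z^2=-r$. The subfield $\C(x,yz)$ defines the elliptic curve $\tilde X$ branched over $\{0,1,\lambda,\infty,t\}\setminus\{\rho\}$, and a double cover $\xi:\tilde Y\to\tilde X$ ramified at $w^\pm$. Let $n^\pm=\xi(w^\pm)$, and let $o\in\tilde X$ be the point over $t$. On $\Pic^0(\tilde X)$ the map $\xi^*$ is injective, as $\xi$ is ramified, and $\Nm\circ\,\xi^*$ is zero, as it factors through $\Pic^0(\P^1)$. So, for any $M_0\in P$, the map $n\mapsto M_0\otimes\xi^*\cO(n-o)$ identifies $\tilde X$ with $P$. Taking the Poincar\'e bundle given by the diagonal of $\tilde X\times \tilde X$, we get $\bF\simeq\P(\cO(n^+)\oplus\cO(n^-))$. Finally ${\rm div}(z)=w^++w^--\xi^*o$, so $w^+-w^-\sim\xi^*(o-n^-)$.
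\end{remark}

\subsection{Reducible spectral curves}
Assume that $r=-\alpha^2$ with $\alpha\in\C^*$. Let $\bG\subset\fib r$ be the set of points that have a representative with $\theta$ holomorphic. Let $\mathcal L$ be the line bundle on $\Pic^0(C)$ whose fiber at $L$ is $L_{t_1}\otimes L_{t_2}^{-1}$.

\begin{thm}\label{t:red}
The fiber $\fib r$ has exactly two irreducible components, $\bG$ and $\epsilon(\bG)$, which meet along $\Sigma\cap\fib r$. Moreover $\bG\simeq\P(\mathcal L\oplus\mathcal L^{-1})$, and this surface is the quotient of $\P(\mathcal L\oplus\cO)$ by the involution $\diag(-1,1)$.
\end{thm}

\begin{proof}
We first show that $\fib r=\bG\cup\epsilon(\bG)$. Strictly semistable points lie in both sets. Let $V$ be stable, and consider the invariant line subbundles $L_\pm=\ker(\theta\mp\alpha)$. Suppose that $\theta$ has exactly one pole $t_i$. Then $\theta-\alpha$ induces a nonzero map $E/L_+\to L_-(t_i)$, so $\deg L_++\deg L_-\ge-1$, and one of $L_\pm$ has degree $\geq0$. Both contain $p_i$, the only line invariant under the residue. This contradicts stability. So $\theta$ has no pole or two poles. In the second case $b(0)\ne0$ in \eqref{e:elem} at both points. As $a^2+bc/u$ is holomorphic, we get $c(0)=0$, that is, $\epsilon(V)\in\bG$.

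Next we describe $\bG$. If $\theta$ is holomorphic, it is an endomorphism with distinct constant eigenvalues, so $E=L\oplus L^{-1}$ and $\theta=\diag(\alpha,-\alpha)$. Write $p_i=[x_i:y_i]$, with $x_i\in L_{t_i}$ and $y_i\in L^{-1}_{t_i}$. By \eqref{e:sign}, semistability means that $\deg L=0$ and that neither summand contains both directions. The last condition says exactly that
\[
\kappa=[x_1y_2:y_1x_2]\in\P(\mathcal L\oplus\mathcal L^{-1})_L
\]
is defined. If both products are nonzero, $V$ is stable. Isomorphisms are diagonal and multiply $x_1/y_1$ and $x_2/y_2$ by the same arbitrary scalar, so $(L,\kappa)$ classifies these $V$. If $y_1x_2=0$, then $V$ is $S$-equivalent to $V_{L,\alpha}$, and if $x_1y_2=0$, to $V_{L^{-1},-\alpha}$. Hence $(L,\kappa)$ defines a bijection $\bG\to\P(\mathcal L\oplus\mathcal L^{-1})$.

The set $\bG$ is irreducible, being the image of the semistable triples $(L,p_1,p_2)$, which form an open subset of a $\P^1\times\P^1$-bundle over $\Pic^0(C)$. The conditions that $\theta$ be holomorphic with determinant $r$ define a closed invariant subvariety of the parameter space, on which $(L,\kappa)$ is a morphism. So $\bG$ is closed, it is the good quotient of that subvariety, and our bijection is a morphism. By Zariski's main theorem it is an isomorphism. Squaring the coordinates presents $\P(\mathcal L^2\oplus\cO)\simeq\P(\mathcal L\oplus\mathcal L^{-1})$ as the stated quotient.

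Finally, at a stable point of $\bG$ the direction $p_i$ is not an eigenline of $\theta(t_i)$. So $c(0)\ne0$ in \eqref{e:elem}, and $\epsilon(V)$ has poles. Thus $\bG\cap\epsilon(\bG)$ contains no stable point, and in particular $\bG\ne\epsilon(\bG)$.
\end{proof}

Together with the list of spectral curves, Theorems~\ref{t:nil}, \ref{t:nodal} and~\ref{t:red} prove Theorem~\ref{t:main}.

\section{The modular map}\label{s:phi}

Higgs fields are now regarded as $1$-forms again, since $\sigma$ changes the sign of $dx/y$.

\subsection{Descent}
Let $\ul V=(\ul E,\ul\bp,\ul\theta)$ be a Higgs bundle on the five punctured sphere. As in \cite{FL}, define $\Phi(\ul V)=(E,\bp,\theta)$ as follows. The sheaf $E\subset\pi^*(\ul E(1))$ consists of the sections whose value at $w_j$ lies in $\ul p_j$, for $j=0,1,\lambda,\infty$. The directions $p_1,p_2$ and the field $\theta$ are the pullbacks of $\ul p_t$ and $\ul\theta$.

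A \emph{symmetry} of a Higgs bundle on $(C,D)$ is an involution $\tau$ of the vector bundle $E$ that covers $\sigma$, exchanges $p_1$ and $p_2$, preserves $\theta$, and has eigenvalues $1$ and $-1$ on each fiber $E_{w_j}$.

\begin{lemma}\label{l:descent}
The construction $\Phi$ gives a bijection between isomorphism classes of Higgs bundles $\ul V$ and isomorphism classes of pairs $(V,\tau)$, where $\tau$ is a symmetry of $V$. Moreover, $\ul V$ is stable if and only if $V$ is semistable.
\end{lemma}

\begin{proof}
We let $\tau$ be the natural action of $\sigma$ on a pullback. Away from $R$ the correspondence is \'etale descent. Near $w_j$, choose coordinates in which $\pi$ is $x=u^2$, and a frame $(e_1,e_2)$ of $\ul E(1)$ whose first vector spans $\ul p_j$. Then $E$ has the frame $(v_+,v_-)=(e_1,ue_2)$, with $\tau v_\pm=\pm v_\pm$, and
\[
\ul\theta=\begin{pmatrix}a&b/x\\ c&-a\end{pmatrix}dx
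\qquad\text{becomes}\qquad
\theta=2\begin{pmatrix}ua&b\\ c&-ua\end{pmatrix}du,
\]
where $a,b,c$ are holomorphic functions of $x=u^2$. The right side is the general traceless holomorphic field preserved by $\tau$. Conversely, any pair $(V,\tau)$ has such a frame $(v_+,v_-)$. We recover $\ul E(1)$ as the sheaf of invariant sections of $E(R)$, with frame $(v_+,v_-/u)$, and $\ul p_j$ as the line spanned by the invariant sections of $E$. The pullback of $\ul E(1)$ contains $E$ with colength four, so $\deg\ul E=0$. This proves the first claim.

Invariant line subbundles $\ul L\subset\ul E$ correspond to line subbundles $L\subset E$ invariant under both $\theta$ and $\tau$. Suppose that $\ul L$ contains $k$ of the four directions $\ul p_j$, and put $\delta=1$ or $0$ according as it contains $\ul p_t$ or not. Then $\deg L=2\deg\ul L+k-2$ and $\deg A_L=2\delta$, so \eqref{e:stab} gives
\[
\Stab(L)=2\Stab(\ul L).
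\]
By \eqref{e:sign} and \eqref{e:two}, $E$ has at most one line subbundle of negative index, which is then $\tau$-invariant. So $V$ is semistable if and only if $\ul V$ is semistable, that is, stable.
\end{proof}

Since the construction works in families, $\Phi:\cH(\P^1)\to\cH(C)$ is a morphism. Replacing $\tau$ by $-\tau$ replaces the frame $(e_1,e_2)$ by $(v_-,v_+/u)=u^{-1}(xe_2,e_1)$. So it defines an involution $\iota$ of $\cH(\P^1)$, namely the elementary transformation at $0,1,\lambda,\infty$ twisted by $\cO_{\P^1}(2)$.

\subsection{Existence of a symmetry}

\begin{prop}\label{p:sym}
Every stable Higgs bundle $V$ on $(C,D)$ has a symmetry.
\end{prop}

\begin{proof}
Fix a trivialization of $\det E$. The involution $\sigma$ acts on $W=E\otimes\sigma^*E$ by exchanging the factors, and it preserves the nondegenerate symmetric form
\[
\langle e\otimes e',v\otimes v'\rangle=(e\wedge v)(e'\wedge v').
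\]
Consider the lines $\ell_1=p_1\otimes p_2\subset W_{t_1}$ and $\ell_2=p_2\otimes p_1\subset W_{t_2}$. Let $U\subset W$ be the sheaf of sections orthogonal to $\ell_i$ at $t_i$ for $i=1,2$. It has degree $-2$, and $U^\vee\otimes\omega_C$ is the sheaf of sections of $W\otimes\omega_C(D)$ with residues in the $\ell_i$.

We have $\ell_1^\perp=p_1\otimes E_{t_2}+E_{t_1}\otimes p_2$, and similarly at $t_2$. The residue of $\theta$ at $t_i$ kills $p_i$ and has image in $p_i$. So the $\sigma$-equivariant operator $\Theta=\theta\otimes1+1\otimes\sigma^*\theta$ gives a linear map
\begin{equation}\label{e:Theta}
\Theta:H^0(U)^\sigma\longrightarrow H^0(U^\vee\otimes\omega_C)^\sigma .
\end{equation}
By Serre duality, the target is dual to $H^1(U)^\sigma$. The dimension of the source minus that of the target is thus $\chi(\ul U)$, where $\ul U=(\pi_*U)^\sigma$ is a rank four bundle on $\P^1$. The colength of $\pi^*\ul U\subset U$ at $w_j$ is the dimension of the $(-1)$-eigenspace $\Lambda^2E_{w_j}$ of $U_{w_j}=E_{w_j}\otimes E_{w_j}$, which is one. Hence
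\[
2\deg\ul U=-2-4,\qquad \chi(\ul U)=\deg\ul U+4=1 .
\]
Therefore \eqref{e:Theta} has a nonzero element $f$ in its kernel.

Identify $W$ with $\mathcal Hom(E,\sigma^*E)$ by sending $e\otimes e'$ to $v\mapsto(e\wedge v)e'$. Then $f\in H^0(U)$ means that $f(p_1)\subset p_2$ and $f(p_2)\subset p_1$. As $\theta$ is traceless, $\Theta f=\sigma^*\theta\circ f-f\circ\theta$. So $f$ is a nonzero morphism $V\to\sigma^*V$, and it is an isomorphism by stability. We rescale it so that the constant $\det f$ is $-1$, and view it as a map $E\to E$ covering $\sigma$.

The $\sigma$-invariance of $f$ reads $f(v)\wedge v'=f(v')\wedge v$, for $v,v'$ in fibers exchanged by $\sigma$. Taking $v'=f(v'')$ gives $-v\wedge v''=f^2(v'')\wedge v$, so $f^2={\rm id}$. On $E_{w_j}$ this involution has determinant $-1$, hence eigenvalues $1$ and $-1$. Thus $f$ is a symmetry.
\end{proof}

\subsection{Branch locus}

\begin{proof}[Proof of Theorem~\ref{t:phi}]
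By Lemma~\ref{l:descent}, we have to count the pairs $(V,\tau)$ with $V$ in a given $S$-equivalence class.

If $V$ is stable, it has a symmetry $\tau$ by Proposition~\ref{p:sym}. Its automorphisms are scalars, so its only symmetries are $\pm\tau$, and $(V,\tau)\not\simeq(V,-\tau)$. There are two preimages, exchanged by $\iota$.

Now consider the class of $V_{L,\alpha}$. Since $\sigma^*(L,\alpha)\simeq(L^{-1},-\alpha)$, the bundle of $V_{L,\alpha}$ is $L\oplus\sigma^*L$, and exchanging the summands is a symmetry. Let $(V,\tau)$ be any pair with $V$ in this class. By \eqref{e:sign}, $V$ has an invariant subbundle $K$ of degree zero containing exactly one $p_i$, and $\tau K$ contains exactly the other. We may assume that $K$ contains $p_1$. By \eqref{e:two}, $E=K\oplus\tau K$. So $(V,\tau)$ is $V_{K,\beta}$ with its exchange symmetry, where $\beta=\theta|_K$, and $(K,\beta)\simeq(L,\alpha)$ by Section~\ref{s:strict}. There is exactly one preimage.
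\end{proof}

\section{Singular locus of the moduli space}\label{s:sing}

We use two general facts on moduli of rank two parabolic Higgs bundles \cite{Yo95,BY}: stable points are smooth, and $\cH(\P^1)$, whose weights lie on no wall, is a smooth irreducible variety of dimension four.

\begin{proof}[Proof of Corollary~\ref{c:sing}]
The first fact gives ${\rm Sing}\,\cH(C)\subset\Sigma$. By the proof of Theorem~\ref{t:phi}, $\Phi$ induces a bijective morphism $\cH(\P^1)/\iota\to\cH(C)$. So $\cH(C)$ is irreducible of dimension four and, by Zariski's main theorem, this bijection is an isomorphism over the smooth locus of $\cH(C)$.

The fixed locus of $\iota$ maps bijectively onto the irreducible surface $\Sigma$. Near a fixed point the quotient is therefore analytically isomorphic to $\C^{4-k}\times(\C^k/\pm1)$ with $k\ge2$, which is singular. Hence no point of $\Sigma$ is smooth, and ${\rm Sing}\,\cH(C)=\Sigma$. Finally, for $\alpha\ne0$ the point $V_{L,\alpha}$ lies on both components of $\fib{-\alpha^2}$, by Theorem~\ref{t:red}.
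\end{proof}

\end{document}
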